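\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vmin}{V_{\mathrm{min}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Semiclassical states of pseudo-relativistic Hartree equations
by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cingolani and Secchi on the equation
\[
\sqrt{-\eps^2\Delta+m^2}\,u+Vu=\left(I_\alpha*|u|^p\right)|u|^{p-2}u
\quad\text{in $\R^N$},
\]
where $m>0$, $I_\alpha$ is the Riesz kernel, $2\le p<\frac{2N}{N-1}$ and
$(N-1)p-N<\alpha<N$. For small $\eps$ there is a positive solution that
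concentrates in a prescribed local well of $V$, decays exponentially and,
after rescaling, approaches a ground state of the limiting equation. We obtain
it as a minimizer, by penalizing the first moment of $u^2$ with respect to the
distance from the well. A single convolution inequality then yields
boundedness, uniform decay and the vanishing of the penalty.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about solitary waves, for small $\eps>0$, of the
pseudo-relativistic Hartree equation
\begin{equation}\label{eq:time}
i\eps\frac{\partial\psi}{\partial t}
=\left(\sqrt{-\eps^2\Delta+m^2}-m\right)\psi+V\psi
-\left(\frac1{|x|}*|\psi|^2\right)\psi,\quad x\in\R^3 .
\end{equation}
Here $m>0$ is a mass, $V$ is an external potential, and the square root is the
Fourier multiplier $\sqrt{\eps^2|\xi|^2+m^2}$. The equation describes a boson
star in the mean-field approximation \cite{ES,LY}. Once a constant is absorbed
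into $V$, the profile of a solitary wave solves the case $N=3$, $\alpha=p=2$ of
\begin{equation}\label{eq:general}
\sqrt{-\eps^2\Delta+m^2}\,u+Vu=\left(I_\alpha*|u|^p\right)|u|^{p-2}u
\quad\text{in $\R^N$},
\end{equation}
where $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$, $c_{N,\alpha}>0$ and
$0<\alpha<N$.

Ground states for fixed $\eps$ were constructed by Lieb and Yau \cite{LY} and
by Coti Zelati and Nolasco \cite{CZN} when there is no external potential, and
by Cingolani and Secchi \cite{CS0} when there is one. For the non-relativistic
equation, concentration as $\eps\to0$ has been proved by Lyapunov--Schmidt
reduction \cite{WW}, by penalized min-max schemes \cite{CSS,MVS15}, and by a
deformation argument that avoids penalization \cite{CT}. For
\eqref{eq:general} it is due to Cingolani and Secchi \cite{CS}. Penalization
methods were later applied to more general Hartree terms in \cite{GRYZ}, and to
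$(-\Delta+m^2)^s$ with a local nonlinearity in \cite{A}.

Passing to the unknown $y\mapsto\eps^{\alpha/(2p-2)}u(\eps y)$ and writing
$V_\eps(y)=V(\eps y)$, we turn \eqref{eq:general} into
\begin{equation}\label{eq:main}
\sqrt{-\Delta+m^2}\,u+V_\eps u=\left(I_\alpha*|u|^p\right)|u|^{p-2}u
\quad\text{in $\R^N$}.
\end{equation}
The hypothesis on the potential is that of \cite{CS}.
\begin{description}
\item[(V)] The function $V\colon\R^N\to\R$ is bounded and continuous,
$\Vmin=\inf_{\R^N}V>-m$, and some bounded open set $O\subset\R^N$ satisfies
\[
V_0=\inf_OV<\min_{\partial O}V .
\]
\end{description}
The bottom of the well,
\[
\mathscr M=\{x\in O\mid V(x)=V_0\},
\]
is then nonempty. Our purpose is to give a simple proof of the following
result, which is \cite[Theorem 1.1]{CS}.

\begin{theorem}\label{th:main}
Suppose that \textup{(V)} holds, that $2\le p<2N/(N-1)$ and that
$(N-1)p-N<\alpha<N$. There are $\eps_0,C_1,C_2>0$ such that, for
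$0<\eps<\eps_0$, equation \eqref{eq:main} has a positive continuous solution
$u_\eps\in H^{1/2}(\R^N)$ with a global maximum point $y_\eps$, and
\[
\lim_{\eps\to0}\dist(\eps y_\eps,\mathscr M)=0,\qquad
u_\eps(y)\le C_1e^{-C_2|y-y_\eps|}\quad\text{for all $y\in\R^N$}.
\]
Furthermore, every sequence $\eps_n\to0$ has a subsequence along which
$\eps_ny_{\eps_n}\to y_0\in\mathscr M$ and
\[
\left\|u_{\eps_n}-U(\cdot-y_{\eps_n})\right\|_{H^{1/2}}\to0,
\]
where $U\in H^{1/2}(\R^N)$ is a positive least-energy solution of
\begin{equation}\label{eq:limit}
\sqrt{-\Delta+m^2}\,U+V_0U=\left(I_\alpha*|U|^p\right)|U|^{p-2}U .
\end{equation}
\end{theorem}

The proof in \cite{CS} lifts the equation to a half-space and follows the
scheme of Byeon and Jeanjean \cite{BJ}. It needs the compactness of the set of
ground states, a gradient estimate near a set of approximate solutions, a
deformation of paths, an exhaustion by balls, and elliptic regularity. We use
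none of these. We stay in $\R^N$ and minimize
\[
\int u\sqrt{-\Delta+m^2}\,u+\int V_\eps u^2
+\left(\int\dist(y,O/\eps)\,u^2\,dy-1\right)_+^2
\]
among the functions whose Hartree energy equals one. The argument has three
steps.
\begin{enumerate}
\item The weight is unbounded, so a minimizer exists by the direct method.
\item In the original variables the first moment is $O(\eps)$. Hence the
minimizers form a minimizing family for the limiting problem, and they converge
up to translations.
\item The penalty enters the equation as a nonnegative potential, so each
minimizer is a subsolution of one fixed convolution inequality. The
\emph{pointwise supremum} of a suitable subsequence is again a subsolution.
A contraction argument for this single function gives uniform exponential
decay, and the penalty vanishes.
\end{enumerate}

Several ingredients are borrowed. Minimizing with a restriction on the mass
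outside the well, and removing the restriction by the sign of its multiplier
and a decay estimate, is the method of Byeon and Wang \cite{BW1,BW2} for the
local Schr\"odinger equation. It is the closest antecedent of our proof, and
the penalty of \cite{BJ,CS} also descends from it. Weights that grow at
infinity have been used in semiclassical problems before, see for instance
\cite{BW3,HL}. Proposition~\ref{prop:compact} is the classical argument of
Lions \cite{Lions}, with the Brezis--Lieb splitting \cite{BL} in the nonlocal
form of \cite{MVS13}. Proposition~\ref{prop:decay} combines the decomposition
of a potential of Brezis and Kato \cite{BK} with the device of an operator that
contracts in two norms \cite{CL}. Both propositions are proved in full below.
What we add is the first-moment penalty and the passage to the supremum, which
make these tools sufficient. The method relies on the homogeneity of the
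nonlinearity, so it does not cover the more general nonlinearities of
\cite{CT,GRYZ}.

\begin{center}
\textbf{Notation}
\end{center}
\begin{itemize}
\item Functions are real-valued. Integrals with no domain indicated are over
$\R^N$.
\item The norm of $L^t(\R^N)$ is $|\cdot|_t$, and $t'=t/(t-1)$. For $N=1$ we
read $2N/(N-1)$ as $+\infty$.
\item The letter $C$ stands for positive constants that may change from line
to line.
\item We write $t_+=\max\{t,0\}$ and $O_\eps=\{y\mid\eps y\in O\}$.
Subsequences are not relabelled.
\end{itemize}

\section{Preliminaries and functional setting}

Let $A=\sqrt{-\Delta+m^2}$ and $\omega(\xi)=\sqrt{|\xi|^2+m^2}$. On
$H=H^{1/2}(\R^N)$ we use the norm $\|u\|^2=\int\omega|\hat u|^2\,d\xi$, where
$\hat u$ is the unitary Fourier transform. Since $\|u\|^2\ge m|u|_2^2$ and
$\Vmin>-m$, the quadratic forms
\[
Q_\eps(u)=\|u\|^2+\int V_\eps u^2\quad(\eps>0),\qquad
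Q_0(u)=\|u\|^2+V_0\int u^2
\]
are equivalent to $\|u\|^2$. Put
\[
r=\frac{2Np}{N+\alpha},\qquad q=\frac r{r-2}.
\]
The assumptions on $p$ and $\alpha$ give
\[
2<r<\frac{2N}{N-1},\qquad\text{and hence}\qquad N<q<\infty .
\]

Besides elementary real analysis, we use two standard facts.
\begin{description}
\item[(S)] \emph{Sobolev and Rellich} \cite{DPV}. For $\Omega=\R^N$ or a cube,
let
\[
\|u\|_{H^{1/2}(\Omega)}^2=\int_\Omega u^2
+\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^2}{|x-y|^{N+1}}\,dx\,dy .
\]
For $\Omega=\R^N$ this norm is equivalent to $\|\cdot\|$, and
$C_c^\infty(\R^N)$ is dense in $H$. If $2\le t<2N/(N-1)$, then
$H^{1/2}(\Omega)$ embeds continuously in $L^t(\Omega)$, and compactly when
$\Omega$ is a cube.
\item[(HLS)] \emph{Hardy--Littlewood--Sobolev} \cite[Theorem 4.3]{LL}.
Convolution with $I_\alpha$ is bounded from $L^{2N/(N+\alpha)}=L^{r/p}$ to its
dual $L^{2N/(N-\alpha)}$.
\end{description}
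Define
\[
K(u)=\left(I_\alpha*|u|^p\right)|u|^{p-2},\qquad
D(u)=\int\left(I_\alpha*|u|^p\right)|u|^p,
\]
with $|u|^{p-2}=1$ if $p=2$. By (HLS) and H\"older's inequality, since
$(1-\frac pr)+\frac{p-2}r=\frac1q$,
\begin{equation}\label{eq:K}
|K(u)|_q\le C|u|_r^{2p-2},\qquad D(u)\le C|u|_r^{2p}.
\end{equation}
Because $p\ge2$, the map $K$ is monotone: $0\le u\le v$ implies
$K(u)\le K(v)$. The functional $D$ is the $C^1$ map $u\mapsto|u|^p$ from $L^r$
to $L^{r/p}$, followed by a bounded quadratic form. Thus $D\in C^1(L^r)$, and
$D'(u)\phi=2p\int K(u)u\phi$. All equations are understood in the weak sense,
with Schwartz test functions.

\begin{lemma}\label{lem:kernel}
For $\lambda\ge0$, the operator $(A+\lambda)^{-1}$ is the convolution with an
even function $G_\lambda>0$ such that
\[
\int G_\lambda=\frac1{m+\lambda},\qquad
e^{m|\cdot|/2}G_\lambda\in L^1\cap L^{q'} .
\]
Moreover, $\|\,|u|\,\|\le\|u\|$ for all $u\in H$.
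\end{lemma}

\begin{proof}
Multiply the classical identity
\[
e^{-t\omega}=\frac t{2\sqrt\pi}\int_0^\infty
s^{-3/2}e^{-t^2/(4s)}e^{-s\omega^2}\,ds
\]
by $e^{-\lambda t}$ and integrate over $t>0$. This gives
$(\omega+\lambda)^{-1}=\int_0^\infty g_\lambda(s)e^{-s\omega^2}ds$, where
$0<g_\lambda(s)\le g_0(s)=(\pi s)^{-1/2}$. Therefore
\[
G_\lambda(y)=\int_0^\infty g_\lambda(s)\,e^{-m^2s}\,(4\pi s)^{-N/2}
e^{-|y|^2/(4s)}\,ds>0,
\]
and $\int G_\lambda$ is the value of $(\omega+\lambda)^{-1}$ at $\xi=0$. Since
$m|y|/2\le m^2s/2+|y|^2/(8s)$, Minkowski's inequality yields
\[
\big|e^{m|\cdot|/2}G_\lambda\big|_\ell
\le C\int_0^\infty s^{-\frac12-\frac N2\left(1-\frac1\ell\right)}
e^{-m^2s/2}\,ds .
\]
This is finite for $\ell=1$, and for $\ell=q'$ because $q>N$. Finally, for
$u\in L^2$,
\[
\int\frac{\lambda\omega}{\lambda+\omega}|\hat u|^2\,d\xi
=\lambda|u|_2^2-\lambda^2\int(G_\lambda*u)\,u .
\]
The right-hand side does not increase when $u$ is replaced by $|u|$. Letting
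$\lambda\to\infty$, we get $\|\,|u|\,\|\le\|u\|$ by monotone convergence.
\qed
\end{proof}

From now on we fix
\[
\lambda=\sup|V|,\qquad G=G_\lambda,\qquad b=\lambda-\Vmin\ge0 .
\]
The condition $\Vmin>-m$ says exactly that $b\int G<1$. By dominated
convergence we can also fix $\kappa\in(0,m/2]$ such that
\begin{equation}\label{eq:kappa}
\widetilde G=e^{\kappa|\cdot|}G\in L^1\cap L^{q'}
\quad\text{satisfies}\quad b\,|\widetilde G|_1<1 .
\end{equation}

\section{Compactness and decay properties}

The limiting problem \eqref{eq:limit} is associated with the constant
\[
S=\inf\{Q_0(u)\mid u\in H,\ D(u)=1\},
\]
which is positive by \eqref{eq:K} and (S). By homogeneity,
\begin{equation}\label{eq:S}
Q_0(u)\ge S\,D(u)^{1/p}\quad\text{for all $u\in H$}.
\end{equation}

\begin{proposition}\label{prop:compact}
Let $D(w_n)=1$ and $Q_0(w_n)\to S$. Along a subsequence there are points
$z_n\in\R^N$ such that $w_n(\cdot+z_n)$ converges in $H$ to a minimizer $v$
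for $S$. Moreover, $S^{1/(2p-2)}v$ is a least-energy solution of
\eqref{eq:limit}.
\end{proposition}

\begin{proof}
The sequence is bounded in $H$, and $|w_n|_r$ is bounded away from zero by
\eqref{eq:K}. Summing the Sobolev inequality over the cubes
$\Omega_z=z+(0,1)^N$, $z\in\mathbb Z^N$, we find
\[
|w_n|_r^r\le C\|w_n\|^2\,\sup_z\|w_n\|_{L^r(\Omega_z)}^{r-2}.
\]
So there are $z_n$ for which $v_n=w_n(\cdot+z_n)$ stays away from zero in
$L^r(\Omega_0)$. By (S), along a subsequence, $v_n\to v\ne0$ weakly in $H$ and
strongly in $L^r_{\mathrm{loc}}$.

Let $d_n=v_n-v$. For $0<j<r$ the functions $|d_n|^j$ are bounded in $L^{r/j}$
and tend to zero locally, so
\begin{equation}\label{eq:weak}
|d_n|^j\rightharpoonup0\quad\text{weakly in $L^{r/j}$}.
\end{equation}
We have the pointwise bound
\[
\big||v_n|^p-|v|^p-|d_n|^p\big|
\le C\left(|d_n|\,|v|^{p-1}+|d_n|^{p-1}|v|\right).
\]
Its right-hand side tends to zero in $L^{r/p}$, by \eqref{eq:weak} with
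$j=r/p$ and $j=(p-1)r/p$. Also $\int(I_\alpha*|v|^p)|d_n|^p\to0$, by (HLS) and
\eqref{eq:weak} with $j=p$. Hence
\[
1=D(v_n)=D(v)+D(d_n)+o(1),
\]
and in particular $\tau=D(v)\in(0,1]$. Weak convergence and \eqref{eq:S} give
\[
S=Q_0(v)+\lim_{n\to\infty}Q_0(d_n)
\ge S\left(\tau^{1/p}+(1-\tau)^{1/p}\right).
\]
As $p>1$, this forces $\tau=1$. Then $Q_0(v)\ge S$, so that $Q_0(v)=S$ and
$Q_0(d_n)\to0$.

By the Lagrange multiplier rule, $Av+V_0v=SK(v)v$. Thus $S^{1/(2p-2)}v$ solves
\eqref{eq:limit}, and $Q_0(S^{1/(2p-2)}v)=S^{p/(p-1)}$. Any nonzero solution
$u\in H$ of \eqref{eq:limit} has $Q_0(u)=D(u)$, and so
$Q_0(u)\ge S^{p/(p-1)}$ by \eqref{eq:S}. Its energy is
$\frac12Q_0(u)-\frac1{2p}D(u)=\frac{p-1}{2p}Q_0(u)$, which proves the last
assertion.
\qed
\end{proof}

The next estimate is the source of all our pointwise information. The function
$h$ is not assumed to be bounded or to solve an equation.

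\begin{proposition}\label{prop:decay}
Let $h\in L^r$ and $k\in L^q$ be nonnegative, and suppose that
\[
h\le G*\big((b+k)h\big)\quad\text{a.e.}
\]
Then $h(y)\le Ce^{-\kappa|y|}$ a.e., for some constant $C$.
\end{proposition}

\begin{proof}
For $R>0$ let $E=\{y\mid h(y)>R\text{ or }|y|>R\}$ and $k_R=k\mathbf 1_E$. By
dominated convergence, $|k_R|_q\to0$ as $R\to\infty$. In view of
\eqref{eq:kappa} we can fix $R$ so that
\[
\theta=b\,|\widetilde G|_1+|\widetilde G|_{q'}|k_R|_q<1 .
\]
Consider the linear, order-preserving operator $Tf=G*((b+k_R)f)$. Since
$\frac1q+\frac1r=\frac1{r'}$ and $\frac1{q'}+\frac1{r'}=1+\frac1r$, the
inequalities of Young and H\"older give
\[
|Tf|_r\le b\,|G|_1|f|_r+|G|_{q'}|k_Rf|_{r'}\le\theta|f|_r .
\]
Let $\varphi(y)=e^{-\kappa|y|}$. From
$\varphi(z)\le e^{\kappa|y-z|}\varphi(y)$ we get
$G*(F\varphi)\le(\widetilde G*F)\,\varphi$ for every $F\ge0$. By H\"older's
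inequality,
\[
T\varphi\le\theta\varphi,\qquad
G*(k\varphi)\le|\widetilde G|_{q'}|k|_q\,\varphi .
\]
Outside $E$ we have $h\le R\le Re^{\kappa R}\varphi$, so
$kh\le k_Rh+Re^{\kappa R}k\varphi$ everywhere. The hypothesis therefore
implies $h\le Th+C\varphi$. Iterating,
\[
h\le T^nh+C\left(1+\theta+\dots+\theta^{n-1}\right)\varphi
\le T^nh+\frac C{1-\theta}\,\varphi .
\]
Since $T^nh\to0$ in $L^r$, the conclusion follows.
\qed
\end{proof}

\begin{lemma}\label{lem:sub}
Let $a$ and $\sigma$ be continuous functions with $\Vmin\le a\le\lambda$ and
$0\le\sigma(y)\le C(1+|y|)$, and let $\nu\ge0$. Suppose that $u\in H$ is
nonnegative and solves
\[
Au+au+\sigma u=\nu K(u)u .
\]
Then
\begin{equation}\label{eq:sub}
u\le G*\big((b+\nu K(u))u\big)\quad\text{a.e.}
\end{equation}
If $\sigma=0$ and $u\ne0$, then $u$ is continuous, strictly positive, and
tends to zero at infinity.
\end{lemma}

\begin{proof}
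Put $f=(\lambda-a+\nu K(u))u$, so that $0\le f\le(b+\nu K(u))u$ and
$(A+\lambda)u=f-\sigma u$. For $0\le\psi\in C_c^\infty(\R^N)$, the function
$G*\psi$ is nonnegative. It is also a Schwartz function, because
$(\omega+\lambda)^{-1}$ is smooth with bounded derivatives. Testing the
equation with it, we obtain
\[
\int u\psi=\int(f-\sigma u)(G*\psi)\le\int(G*f)\,\psi,
\]
with equality if $\sigma=0$. This proves \eqref{eq:sub}. By \eqref{eq:K} and
Proposition~\ref{prop:decay}, $u\le Ce^{-\kappa|y|}$, and hence $f\in L^q$. If
$\sigma=0$, then $u=G*f$ is the convolution of a function in $L^{q'}$ with one
in $L^q$, so it is continuous and tends to zero at infinity. If moreover
$u\ne0$, then $f\ne0$, and $u>0$ everywhere because $G>0$.
\qed
\end{proof}

\section{The penalized problem}

Define
\[
\rho_\eps(y)=\dist(y,O_\eps)=\eps^{-1}\dist(\eps y,O),\qquad
P_\eps(u)=\int\rho_\eps u^2 .
\]
The space $H_\eps=\{u\in H\mid P_\eps(u)<\infty\}$, with squared norm
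$\|u\|^2+P_\eps(u)$, is a Hilbert space that contains the Schwartz functions.
On it we consider the $C^1$ functional
\[
\Gamma_\eps(u)=Q_\eps(u)+\big(P_\eps(u)-1\big)_+^2
\]
and the level
\[
c_\eps=\inf\{\Gamma_\eps(u)\mid u\in H_\eps,\ D(u)=1\}.
\]

\begin{lemma}\label{lem:upper}
We have $\limsup_{\eps\to0}c_\eps\le S$.
\end{lemma}

\begin{proof}
Take $x_0\in\mathscr M$ and $\phi\in C_c^\infty(\R^N)$ with $D(\phi)=1$. For
small $\eps$ the function $\phi(\cdot-x_0/\eps)$ is supported in $O_\eps$, so
\[
c_\eps\le\|\phi\|^2+\int V(x_0+\eps y)\,\phi^2\,dy\longrightarrow Q_0(\phi).
\]
By density, the infimum of $Q_0(\phi)$ over such $\phi$ is $S$.
\qed
\end{proof}

The geometry of the well enters through the following observation.

\begin{lemma}\label{lem:W}
For a sufficiently large $L>0$, the continuous function
\[
W(x)=V(x)-V_0+L\dist(x,O)
\]
is nonnegative, vanishes only on $\mathscr M$, and tends to $+\infty$ at
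infinity. Moreover,
\begin{equation}\label{eq:identity}
Q_0(u)+\int W(\eps y)\,u^2\,dy=Q_\eps(u)+L\eps P_\eps(u)
\quad\text{for all $u\in H_\eps$}.
\end{equation}
\end{lemma}

\begin{proof}
By (V), the closed set $\{x\notin O\mid V(x)\le V_0\}$ does not meet the
compact set $\overline O$. Hence $\dist(\cdot,O)\ge\eta$ on it, for some
$\eta>0$. If $L\eta>V_0-\Vmin$, then $W>0$ outside $O$, while $W=V-V_0\ge0$ in
$O$. The behaviour at infinity follows from the boundedness of $V$ and $O$, and
\eqref{eq:identity} is immediate from the definitions.
\qed
\end{proof}

\section{Minimizers of the penalized functional}

\begin{proposition}\label{prop:exist}
For every $\eps>0$ the level $c_\eps$ is attained by some $w_\eps\ge0$, and
\begin{equation}\label{eq:EL}
Aw_\eps+V_\eps w_\eps+\mu_\eps\rho_\eps w_\eps=\nu_\eps K(w_\eps)w_\eps,
\end{equation}
where
\[
\mu_\eps=2\big(P_\eps(w_\eps)-1\big)_+\ge0,\qquad
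\nu_\eps=Q_\eps(w_\eps)+\mu_\eps P_\eps(w_\eps)>0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel} there is a minimizing sequence of nonnegative
functions $u_j$. Both $\|u_j\|$ and $P_\eps(u_j)$ are bounded. Along a
subsequence, $u_j\to w_\eps$ weakly in $H$, in $L^2_{\mathrm{loc}}$ and a.e.
Since $\rho_\eps(y)\to\infty$ as $|y|\to\infty$, the integrals
$\int_{|y|>R}u_j^2$ tend to zero as $R\to\infty$, uniformly in $j$. So
$u_j\to w_\eps$ in $L^2$, and then in $L^r$, by interpolation with an exponent
between $r$ and $2N/(N-1)$. Thus $D(w_\eps)=1$. Weak lower semicontinuity of
$Q_\eps$ and Fatou's lemma for $P_\eps$ show that $w_\eps\in H_\eps$ and
$\Gamma_\eps(w_\eps)\le c_\eps$. The Lagrange multiplier rule in $H_\eps$ gives
\eqref{eq:EL}, and testing with $w_\eps$ gives the value of $\nu_\eps$.
\qed
\end{proof}

We fix one such minimizer $w_\eps$ for each $\eps>0$.

\begin{proposition}\label{prop:asym}
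Let $\eps_n\to0$. Along a subsequence there are points $z_n\in\R^N$ such that
the functions $v_n=w_{\eps_n}(\cdot+z_n)$ have the following properties.
\begin{enumerate}
\item[\textup{(i)}] $v_n$ converges in $H$ to a minimizer $v\ge0$ for $S$,
$c_{\eps_n}\to S$, and $\eps_nz_n\to y_0\in\mathscr M$.
\item[\textup{(ii)}] $v_n(y)\le Ce^{-\kappa|y|}$ a.e., with $C$ independent of
$n$.
\item[\textup{(iii)}] $P_{\eps_n}(w_{\eps_n})\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w_n=w_{\eps_n}$. By Lemma~\ref{lem:upper}, the sequences
$Q_{\eps_n}(w_n)$ and $P_{\eps_n}(w_n)$ are bounded. Hence so is $\nu_{\eps_n}$,
say by $\bar\nu$.

(i) By \eqref{eq:identity} and Lemma~\ref{lem:upper},
\[
S\le Q_0(w_n)\le Q_0(w_n)+\int W(\eps_ny)\,w_n^2\,dy
\le c_{\eps_n}+C\eps_n\le S+o(1).
\]
Therefore $c_{\eps_n}\to S$, $Q_0(w_n)\to S$ and
$\int W(\eps_ny)w_n^2\,dy\to0$. Proposition~\ref{prop:compact} provides $z_n$
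and $v$. We may assume that $v_n\to v$ a.e.\ and that
$\eps_nz_n\to y_0\in\R^N\cup\{\infty\}$. With the convention
$W(\infty)=+\infty$, Fatou's lemma gives
\[
W(y_0)\int v^2\le\liminf_{n\to\infty}\int W(\eps_nz_n+\eps_ny)\,v_n^2\,dy=0 .
\]
Since $v\ne0$, Lemma~\ref{lem:W} shows that $y_0\in\mathscr M$.

(ii) Pass to a further subsequence with $\sum_n|v_n-v|_r<\infty$. Then
\[
h=\sup_nv_n\le v+\sum_n|v_n-v|
\]
belongs to $L^r$. Lemma~\ref{lem:sub} applies to \eqref{eq:EL}, and
\eqref{eq:sub} is invariant under translations. Since $K$ is monotone,
\[
v_n\le G*\big((b+\nu_{\eps_n}K(v_n))v_n\big)
\le G*\big((b+\bar\nu K(h))h\big)\quad\text{a.e.}
\]
Taking the supremum over $n$, we see that $h$ satisfies the hypothesis of
Proposition~\ref{prop:decay} with $k=\bar\nu K(h)$, which lies in $L^q$ by
\eqref{eq:K}. Thus $v_n\le h\le Ce^{-\kappa|y|}$ a.e.

(iii) The set $O$ is open and contains $y_0$. So for each fixed $y$ we have
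$\rho_{\eps_n}(z_n+y)=0$ when $n$ is large. In particular, for large $n$,
$\rho_{\eps_n}(z_n)=0$, and therefore $\rho_{\eps_n}(z_n+y)\le|y|$ for all $y$.
By (ii) and dominated convergence,
\[
P_{\eps_n}(w_n)\le C\int\rho_{\eps_n}(z_n+y)\,e^{-2\kappa|y|}\,dy
\longrightarrow0 .
\]
This completes the proof.
\qed
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Proposition~\ref{prop:asym} applies to every sequence $\eps_n\to0$, so
$P_\eps(w_\eps)\to0$ as $\eps\to0$. For all small $\eps$ we then have
$\mu_\eps=0$ and $\nu_\eps=c_\eps$ in \eqref{eq:EL}. By homogeneity,
\[
u_\eps=c_\eps^{1/(2p-2)}\,w_\eps
\]
solves \eqref{eq:main}. By Lemma~\ref{lem:sub} it is continuous, positive and
tends to zero at infinity. Hence it has a global maximum point $y_\eps$.

Let $\eps_n\to0$, and take the subsequence and the objects $z_n$, $v_n$, $v$,
$y_0$ of Proposition~\ref{prop:asym}. The function $v_n$ is continuous and
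attains its maximum at $\zeta_n=y_{\eps_n}-z_n$. Since $v_n\to v\ne0$ in $L^2$,
\[
0<\liminf_{n\to\infty}v_n(\zeta_n)
\le C\liminf_{n\to\infty}e^{-\kappa|\zeta_n|}.
\]
So $\{\zeta_n\}$ is bounded, and we may assume that $\zeta_n\to\zeta$. By (i)
and the continuity of translations in $H$,
\[
\eps_ny_{\eps_n}\to y_0\in\mathscr M,\qquad
u_{\eps_n}(\cdot+y_{\eps_n})\to U=S^{1/(2p-2)}\,v(\cdot+\zeta)
\quad\text{in $H$}.
\]
The limit $U$ is a least-energy solution of \eqref{eq:limit} by
Proposition~\ref{prop:compact}, and it is positive by Lemma~\ref{lem:sub}. This
proves the last assertion of the theorem. Moreover, (ii) and the boundedness of
$\{\zeta_n\}$ show that
\[
M(\eps)=\sup_{y\in\R^N}e^{\kappa|y-y_\eps|}\,u_\eps(y)
\]
is bounded along the subsequence.

We have shown that every sequence $\eps_n\to0$ has a subsequence along which
$\dist(\eps_ny_{\eps_n},\mathscr M)\to0$ and $M(\eps_n)$ is bounded.
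Consequently
\[
\lim_{\eps\to0}\dist(\eps y_\eps,\mathscr M)=0,\qquad
\limsup_{\eps\to0}M(\eps)<\infty .
\]
The theorem follows with $C_2=\kappa$, $C_1=1+\limsup_{\eps\to0}M(\eps)$ and
$\eps_0$ small enough.
\qed

\end{document}
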